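\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\norm}[1]{\|#1\|}

\title{The parameterization method for center manifolds\\ without cut-off functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg, Hetebrij and Rink parameterize the center manifold of a $C^n$ map on a Banach space, for $n\ge2$, provided that the nonlinearity is small on the whole space. We study how much of this hypothesis is needed. If the space is separable and the hyperbolic subspace is finite dimensional, we prove that every $C^1$ germ has a $C^1$ parameterized center manifold, whether or not the space carries a smooth cut-off function. Without the restriction on the dimension this is false: we construct a quadratic map on a subspace of $\ell^1$ that has no $C^1$ center manifold. We also extend the global theorem to $n=1$ and find its optimal smallness constants.
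\end{abstract}

\section{Introduction}

The parameterization method of Cabr\'e, Fontich and De la Llave \cite{CFL} describes an invariant manifold as the image of a conjugacy. Van den Berg, Hetebrij and Rink adapted it to center manifolds of maps on Banach spaces in \cite{BHR}, and to systems with parameters and differential equations in \cite{BHR2}.

Their setting is the following. Let $F=A+g$ be a map on a Banach space $X$ with $g(0)=0$ and $Dg(0)=0$. A spectral gap of $A$ around the unit circle gives a splitting $X=X_c\oplus X_h$ into a center and a hyperbolic subspace. Let $\iota:X_c\to X$ be the inclusion. One prescribes $k_c:X_c\to X_c$ and looks for $k_h:X_c\to X_h$ and $r:X_c\to X_c$ such that
\begin{equation}\label{conj}
F\circ K=K\circ R,\qquad K=\iota+\begin{pmatrix}k_c\\k_h\end{pmatrix},\qquad R=A_c+r .
\end{equation}
Theorem 2.1 of \cite{BHR} gives a $C^n$ solution if $n\ge2$, if $g$ and $k_c$ are globally defined and bounded in $C^n$, and if $Dg$ and $Dk_c$ are small everywhere.

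A given map rarely satisfies these global hypotheses. The usual remedy, also proposed in \cite{BHR}, is to multiply $g$ by a smooth cut-off function. But a separable Banach space has a $C^1$ cut-off function only if its dual is separable, see \cite{Kurzweil} and \cite[Chapter II]{DGZ}. This excludes $\ell^1$, $L^1$, $W^{1,1}$ and spaces of continuously differentiable functions. Our goal is to find out what remains true when no cut-off is available, and how much smallness the global theorem needs.

\begin{theorem*}
In the setting above, the following statements hold.
\begin{enumerate}[label=\Alph*)]
\item If $X$ is separable and $\dim X_h<\infty$, then \eqref{conj} has a $C^1$ solution near $0$ for all $C^1$ germs $g$ and $k_c$ that vanish at $0$ with their derivatives.
\item There is a quadratic map on a closed subspace of $\ell^1$ for which \eqref{conj} has no $C^1$ solution near $0$. There is also a quadratic map on a separable space, with $\dim X_h=1$, for which it has no $C^2$ solution near $0$.
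\item The global theorem of \cite{BHR} holds for all $n\ge1$, whenever $\norm{Dk_c}_0<1$ and $\norm{Dg}_0$ is below an explicit threshold. Neither bound can be improved.
\end{enumerate}
\end{theorem*}

The local existence theorems known to us obtain smoothness from a cut-off function on $X$ or on $X_c$; see \cite{HPS,VI,Gallay} and, for a very general version, \cite{Chen}. They cover the case $\dim X_c<\infty$. Together with A) and B) this settles the role of the dimensions: on separable spaces a $C^1$ center manifold always exists if one of $X_c$ and $X_h$ is finite dimensional, and it need not exist otherwise. A Lipschitz center manifold always exists, since Lipschitz cut-off functions do.

Belitskii and Rayskin \cite{BR1,BR2} replace cut-off functions by \emph{blid maps}, which are smooth bounded maps $X\to X$ that equal the identity near $0$. These exist on some spaces without cut-off functions, such as $C[0,1]$. Part A) cannot be obtained in this way, because some separable spaces have no blid map with bounded derivative (Remark \ref{blid}). We use instead a nonlinear smoothing operator, which acts on the unknown manifold rather than on $F$.

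Part B) builds on three known ideas. The first is the use of resonances that accumulate at the fixed point, as in Van Strien's example of a system without a $C^\infty$ center manifold \cite{vS}. The second is the trace argument of Enflo \cite{Enflo}, in a variant of Szankowski's subspace of $\ell^1$ without the approximation property \cite{Sz}. The third is the maximum principle for differentiable functions on $\ell^1$, see \cite{Kurzweil,BF}. We combine the last two into a Cauchy estimate for maps that are only once differentiable.

The proof of C) is the classical Lyapunov--Perron argument in weighted sequence spaces, as in \cite{VvG}, and we claim no novelty for that technique. Optimal gap conditions for Lipschitz invariant manifolds of differential equations were found by Latushkin and Layton \cite{LL}. What C) adds is the exact range of constants for $C^n$ solutions of \eqref{conj}.

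\subsubsection*{Outline of the paper}
Section \ref{sec:results} contains the precise statements. Parts A), B) and C) are proved in Sections \ref{sec:local}, \ref{sec:counter} and \ref{sec:global}, which can be read independently.

\subsubsection*{Future work}
We do not know whether A) holds for non-separable spaces. Our counterexample relies on the failure of the approximation property, so it leaves open whether $C^1$ center manifolds always exist when $X_c$ has a Schauder basis.

\subsection{Notation and conventions}
\begin{itemize}
\item Banach spaces are real, derivatives are Fr\'echet derivatives, and finite direct sums carry the maximum norm.
\item $\norm{f}_0$ is the supremum norm of $f$, and $\Lip f$ is its Lipschitz constant. The class $C^n_b$ consists of the $C^n$ maps whose derivatives of order $0,\dots,n$ are bounded.
\item $\mathcal L^k(X,Y)$ is the space of bounded $k$-linear maps $X^k\to Y$.
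\item $\E$ denotes expectation, $t_+=\max\{t,0\}$ and $\N=\{1,2,\dots\}$. The constant $C$ may change from line to line.
\end{itemize}

\section{A precise formulation of the results}\label{sec:results}

We always make the following assumptions on $F=A+g$ and $k_c$.
\begin{enumerate}
\item $X=X_c\oplus X_u\oplus X_s$ and $A=A_c\oplus A_u\oplus A_s$, with $A_c$ and $A_u$ invertible. We write $X_h=X_u\oplus X_s$, $g=(g_c,g_u,g_s)$ and $k_h=(k_u,k_s)$.
\item The numbers
\[
\lambda_s=\norm{A_s},\quad\lambda_-=\norm{A_c^{-1}}^{-1},\quad\lambda_+=\norm{A_c},\quad\lambda_u=\norm{A_u^{-1}}^{-1}
\]
satisfy $\lambda_s<\min\{1,\lambda_-\}$ and $\max\{1,\lambda_+\}<\lambda_u$.
\item The maps $g$ and $k_c$ are $C^1$ near $0$, and vanish at $0$ together with their first derivatives.
\end{enumerate}
A spectral gap around the unit circle gives 1 and 2 for a suitable equivalent norm. For a \emph{solution} of \eqref{conj} we require that $k_h$ and $r$ also vanish at $0$ together with their first derivatives.

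\begin{theorem}[Local parameterization]\label{thm:local}
Let $X$ be separable and let $\dim X_h<\infty$. Then \eqref{conj} has a $C^1$ solution on a neighborhood of $0$.
\end{theorem}

By a \emph{local center manifold} we mean a continuous map $h$ from a neighborhood of $0\in X_c$ to $X_h$ such that $h(0)=0$ and, near $0$,
\begin{equation}\label{graph}
F\circ(\iota+h)=(\iota+h)\circ R_0,\qquad R_0=A_c+g_c\circ(\iota+h).
\end{equation}

\begin{theorem}[Counterexamples]\label{thm:counter}
There are polynomial maps $F$ of degree two, with $A_c=\Id$, $A_u=2\Id$ and $X_s=\{0\}$, of each of the following kinds.
\begin{enumerate}[label=\Alph*)]
\item $X$ is isomorphic to a closed subspace of $\ell^1$, and no local center manifold is both Lipschitz and differentiable on a neighborhood of $0$. In particular \eqref{conj} has no $C^1$ solution near $0$, for any $k_c$.
\item $X$ is separable, $\dim X_u=1$, and there is no $C^2$ local center manifold. In particular \eqref{conj} has no solution near $0$ with $K$ of class $C^2$.
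\end{enumerate}
\end{theorem}

\begin{theorem}[Global parameterization]\label{thm:global}
Let $X$ be any Banach space and let $n\ge1$. Let $g\in C^n_b(X,X)$ and $k_c\in C^n_b(X_c,X_c)$ satisfy $\norm{Dg}_0\le L_g$ and $\norm{Dk_c}_0\le L_c<1$, where
\begin{equation}\label{gap}
(\lambda_++L_g)^m<\lambda_u-L_g,\qquad\lambda_s+L_g<(\lambda_--L_g)^m\qquad\text{for }m\in\{1,n\}.
\end{equation}
Then \eqref{conj} has a solution on all of $X_c$ with $k_u,k_s,r\in C^n_b$. The map $R$ is a diffeomorphism, $R^{-1}-A_c^{-1}\in C^n_b$, and
\begin{gather*}
\norm{Dk_u}_0\le\frac{(1+L_c)L_g}{\lambda_u-\lambda_+-L_g},\qquad
\norm{Dk_s}_0\le\frac{(1+L_c)L_g}{\lambda_--\lambda_s-L_g},\\
\norm{Dr}_0\le\frac{L_g+L_c(2\lambda_++L_g)}{1-L_c}.
\end{gather*}
\end{theorem}

\begin{remark}
The constants that are required to be less than $1$ in \cite[Remark 2.4]{BHR} satisfy
\[
\theta_{m,1}\ge L_c,\qquad\theta_{m,2}\ge\frac{(\lambda_++L_g)^m+L_g}{\lambda_u},\qquad\theta_{m,3}\ge\frac{\lambda_s+L_g}{(\lambda_--L_g)^m}
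\]
for $0\le m\le n$. Hence the hypotheses of \cite{BHR} imply ours. For example, let $\lambda_\pm=1$, $\lambda_u=2$, $\lambda_s=1/2$ and $n=2$. Then \cite{BHR} needs $L_g<0.1$ even if $L_c=0$, and $L_c<0.13$ even if $L_g=0$. Theorem \ref{thm:global} allows $L_g<(3-\sqrt7)/2\approx0.177$ and $L_c<1$ simultaneously. We prove in Section \ref{sec:sharp} that our conditions are optimal.
\end{remark}

\subsection{Proof scheme}\label{sec:scheme}

The map $\Phi=\Id+k_c$ is a diffeomorphism near $0$. The substitution
\begin{equation}\label{reparam}
K=(\iota+h)\circ\Phi,\qquad R=\Phi^{-1}\circ R_0\circ\Phi
\end{equation}
turns \eqref{graph} into \eqref{conj} and conversely. It therefore suffices to study $h$.
\begin{enumerate}
\item For Theorem \ref{thm:local} we extend $g$ to a Lipschitz map, which is not smooth far from $0$. After every graph transform we apply an operator that removes the resulting loss of smoothness and changes nothing near $0$.
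\item For Theorem \ref{thm:counter} we bound an averaged $k$-th derivative of a differentiable map by its supremum norm. A resonance of order $k$ forces this derivative to grow logarithmically at small scales.
\item For Theorem \ref{thm:global} we construct whole orbits, and control their $m$-th derivatives in a norm whose weight depends on $m$.
\end{enumerate}

\section{A $C^1$ center manifold of finite codimension}\label{sec:local}

\subsection{A measure of non-smoothness}

For a Lipschitz map $f$ between Banach spaces, we define
\[
\omega(f,x)=\inf\Lip\big((f-T)|_U\big),
\]
where the infimum is over all bounded linear maps $T$ and all neighborhoods $U$ of $x$. This is a seminorm in $f$ that vanishes on linear maps. Clearly $\omega(f,x)\le\Lip f$, and $\omega(Tf,x)\le\norm T\,\omega(f,x)$ for linear $T$. For a map into a finite direct sum, $\omega$ is the maximum over the components.

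\begin{lemma}\label{lem:omega}
Let $f$, $f_1$, $f_2$ and $r$ be Lipschitz maps.
\begin{enumerate}[label=\roman*)]
\item The map $f$ is $C^1$ on an open set if and only if $\omega(f,\cdot)$ vanishes there.
\item $\omega(f_1\circ f_2,x)\le2\Lip(f_1)\,\omega(f_2,x)+\omega(f_1,f_2(x))\Lip(f_2)$.
\item If $R=A_c+r:X_c\to X_c$ and $\Lip r\le\lambda_-/4$, then $R$ is bijective, $\Lip R^{-1}\le(\lambda_--\Lip r)^{-1}$, and $\omega(R^{-1},R(x))\le4\lambda_-^{-2}\omega(r,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{i)} For a $C^1$ map take $T=Df(x)$. Conversely, suppose that $f-T_j$ is $\varepsilon_j$-Lipschitz near $x$, with $\varepsilon_j\to0$. Then $(T_j)$ is a Cauchy sequence, and its limit is the derivative of $f$ at $x$. Continuity follows from $\norm{Df(x')-T_j}\le\varepsilon_j$ for $x'$ near $x$.

\textit{ii)} Since $T=0$ is admissible, the infimum may be restricted to $\norm T\le2\Lip f$. Write $f_i=T_i+e_i$ and use $f_1\circ f_2=T_1T_2+T_1e_2+e_1\circ f_2$.

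\textit{iii)} The first two claims follow from the contraction principle. Write $r=T+e$ with $\norm T\le\lambda_-/2$, and let $B=A_c+T$. Then $R^{-1}=B^{-1}-B^{-1}e\circ R^{-1}$, and both $\norm{B^{-1}}$ and $\Lip R^{-1}$ are at most $2/\lambda_-$.
\end{proof}

\subsection{A smoothing operator}

We will approximate $h$ and the norm pointwise by smooth functions $h_n$ and $q_n$, and stop the sequence $h_n(x)$ when $q_n(x)$ first exceeds a level $v$. Near $0$ it is never stopped, and far from $0$ it is stopped after finitely many steps. To keep control of the Lipschitz constant we replace the stopped value by a penalized maximum, and we average over $v$.

Fix $0<\eta\le1$. For bounded real sequences $a=(a_n)_{n\in\N\cup\{\infty\}}$ and $b=(b_n)_{n\in\N}$, and for $v\in\R$, let
\begin{equation}\label{phi}
n(v)=\inf\{n\in\N\mid b_n>v\},\qquad\phi(v)=\sup_{n\le n(v)}\big(a_n-\eta(v-b_n)_+\big).
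\end{equation}
If $n(v)=\infty$, the supremum includes the index $n=\infty$, whose term is read as $a_\infty$. In all cases the term with index $n(v)$ equals $a_{n(v)}$. Hence $|\phi|\le\norm a_\infty$.

\begin{lemma}\label{lem:stop}
Let $\tilde\phi$ be defined from $\tilde a$ and $\tilde b$, where $\norm{a-\tilde a}_\infty\le\alpha$ and $\norm{b-\tilde b}_\infty\le\beta$. Then for $v_0\le v_1$
\[
\int_{v_0}^{v_1}(\tilde\phi-\phi)\,dv\le(v_1-v_0)(\alpha+2\eta\beta)+\beta\operatorname*{osc}_{[v_0,v_1+\beta]}\phi .
\]
\end{lemma}

\begin{proof}
We have $\tilde n(v)\le n(v+\beta)$ and $(v-\tilde b_n)_+\ge(v+\beta-b_n)_+-2\beta$. Hence $\tilde\phi(v)\le\phi(v+\beta)+\alpha+2\eta\beta$. Integrate, and use
\[
\int_{v_0}^{v_1}\big(\phi(v+\beta)-\phi(v)\big)\,dv=\int_0^\beta\big(\phi(v_1+s)-\phi(v_0+s)\big)\,ds.\qedhere
\]
\end{proof}

Let $M=\eta/4$, and let $\mathcal H_\ell$ be the set of functions $h:X_c\to\R$ with $\Lip h\le\ell$ and $\norm h_0\le M$.

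\begin{proposition}\label{prop:S}
Let $X_c$ be separable and $0<\ell\le1$. There is a map $\mathcal S:\mathcal H_\ell\to\mathcal H_{\ell+3\eta}$ such that
\begin{enumerate}[label=\roman*)]
\item $\mathcal Sh(x)=h(x)$ if $\norm x\le1/2$;
\item $\norm{\mathcal Sh-\mathcal S\tilde h}_0\le\norm{h-\tilde h}_0$;
\item $\omega(\mathcal Sh,x)\le\omega(h,x)$ for all $x$, and $\omega(\mathcal Sh,x)=0$ if $\norm x>2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step A) Construction.} Let $x_1=0,x_2,\dots$ be dense in $X_c$. Choose seminorms $p_n$, each a maximum of finitely many $|\xi(\cdot)|$ with $\xi\in X_c^*$ and $\norm\xi\le1$, such that $p_n(x_i-x_j)=\norm{x_i-x_j}$ for $i,j\le n$. For $h\in\mathcal H_\ell$, the function
\[
x\mapsto\min_{j\le n}\big(h(x_j)+\ell p_n(x-x_j)\big)
\]
agrees with $h$ at $x_1,\dots,x_n$. It is an $\ell$-Lipschitz function on the finite dimensional normed space $(X_c/\ker p_n,p_n)$. Truncate it at the levels $\pm(1-2^{-n})M$, and convolve it on that space with a fixed smooth probability density supported in the ball of radius $2^{-n}$. Call the result $h_n$. Let $q_n$ be the convolution of $p_n-3\cdot2^{-n}$ with the same density.

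The functions $h_n$ and $q_n$ are $C^\infty$ on $X_c$, with $\Lip h_n\le\ell$ and $\Lip q_n\le1$. We have $h_n\to h$ and $q_n\to\norm\cdot$ at every $x_j$, and hence at every point. Moreover, $\norm{h_n-\tilde h_n}_0\le\norm{h-\tilde h}_0$.

Let $\alpha_n$ and $\beta_n$ be independent random variables with smooth densities, such that $|\alpha_n|\le2^{-n}M$ and $|\beta_n|\le2^{-n}$. For $x\in X_c$ put
\[
a_n=h_n(x)+\alpha_n,\qquad a_\infty=h(x),\qquad b_n=q_n(x)+\beta_n .
\]
Then
\begin{equation}\label{ab}
\norm a_\infty\le M,\qquad b_n\le\norm x-2^{-n}.
\end{equation}
Let $\phi_x$ be the corresponding function \eqref{phi}, and define
\[
\mathcal Sh(x)=\E\int_1^2\phi_x(v)\,dv .
\]

\textbf{Step B) First properties.} Clearly $\norm{\mathcal Sh}_0\le M$. Lemma \ref{lem:stop} gives $\Lip\mathcal Sh\le\ell+2\eta+2M\le\ell+3\eta$, and with $\beta=0$ it gives ii). If $\norm x\le1/2$ and $v\ge1$, then $n(v)=\infty$ and every term of finite index is at most $M-\eta/2=-M\le a_\infty$. So $\phi_x(v)=h(x)$, which proves i).

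\textbf{Step C) Levels close to the norm.} To prove iii), fix $x_0\in X_c$ and $\varepsilon>0$, and put $\varrho=\norm{x_0}$. The choices below use the pointwise convergence and the uniform Lipschitz bounds of $h_n$ and $q_n$. All inequalities hold for every value of the random variables.

Choose $m_0$ and a ball $U$ around $x_0$ such that $|a_n-a_\infty|\le\varepsilon$ for $n>m_0$ and $x\in U$. Let
\[
\sigma=\min\{\varepsilon,2^{-m_0}/4\},\qquad J=[\varrho-\sigma,\varrho+\sigma].
\]
Next choose $m$, and shrink $U$ to a ball of radius at most $\sigma/2$, such that for $x\in U$
\begin{equation}\label{m}
b_m>\varrho-\sigma,\qquad|a_n-a_\infty|\le\eta\sigma/2\quad\text{for }n>m.
\end{equation}
Let $x\in U$ and $v\ge\varrho-\sigma$. By \eqref{ab} we have $n(v)>m_0$. In \eqref{phi}, the maximum over $n\le m_0$ is $\eta$-Lipschitz in $v$, and the supremum over $m_0<n\le n(v)$ lies within $\varepsilon$ of $a_\infty$. So the oscillation of $\phi_x$ on $[\varrho-\sigma,\varrho+2\sigma]$ is at most $3\eta\sigma+2\varepsilon$. By Lemma \ref{lem:stop}, the function $x\mapsto\E\int_{[1,2]\cap J}\phi_x\,dv$ is Lipschitz on $U$ with constant at most
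\begin{equation}\label{near}
2\sigma(\ell+2\eta)+3\eta\sigma+2\varepsilon\le11\varepsilon .
\end{equation}

\textbf{Step D) The other levels.} Let $x\in U$. If $v<\varrho-\sigma$, then $n(v)\le m$. If $v>\varrho+\sigma$, then $v-b_n>\sigma/2$ for all $n$. In that case $n(v)=\infty$, and by \eqref{m} the terms with $m<n<\infty$ are at most $a_\infty$. Therefore
\[
\int_{[1,2]\setminus J}\phi_x\,dv=\Lambda(a_1,\dots,a_m,b_1,\dots,b_m,a_\infty),
\]
where $\Lambda(a,b,t)$ denotes, for $(a,b,t)\in\R^m\times\R^m\times\R$, the same integral for the sequences $(a_1,\dots,a_m,t,t,\dots)$ and $(b_1,\dots,b_m,3,3,\dots)$.

By Lemma \ref{lem:stop}, $\Lambda$ is continuous, and $1$-Lipschitz in $t$. If $c$ is the length of $[1,2]\setminus J$, then
\[
\Lambda(a,b,t)=\Lambda\big(a-(t,\dots,t),b,0\big)+ct .
\]
Taking the expectation convolves $\Lambda$ with a smooth density in the variables $a$ and $b$. By the last identity, the resulting function $\bar\Lambda$ is $C^\infty$ in all variables, including $t$, and $|\partial_t\bar\Lambda|\le1$. We have
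\[
\E\int_{[1,2]\setminus J}\phi_x\,dv=\bar\Lambda\big(h_1(x),\dots,h_m(x),q_1(x),\dots,q_m(x),h(x)\big).
\]
All arguments except the last are smooth in $x$. Linearizing $\bar\Lambda$ shows that this function has $\omega\le\omega(h,x_0)$ at $x_0$. With \eqref{near} we get $\omega(\mathcal Sh,x_0)\le\omega(h,x_0)+11\varepsilon$, and $\varepsilon$ was arbitrary.

Finally, if $\varrho>2$, take $\varepsilon<\varrho-2$. Then $J$ misses $[1,2]$, and $n(v)\le m$ for all $v\in[1,2]$ and $x\in U$. The last argument of $\bar\Lambda$ can then be replaced by $0$, so $\mathcal Sh$ is smooth on $U$.
\end{proof}

\subsection{An adapted maximum norm}

We will apply $\mathcal S$ to each coordinate of a map into $X_h$. For this, $A$ must be hyperbolic with respect to the maximum norm of some basis. This can be arranged by adding variables.

\begin{lemma}\label{lem:norm}
Let $B$ be a linear map on a finite dimensional space $Y$, with spectral radius less than $\lambda$. There are an invertible linear map $B'$ on a finite dimensional space $Y'$, and a basis of $Y\oplus Y'$, in whose maximum norm $\norm{B\oplus B'}<\lambda$.
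\end{lemma}

\begin{proof}
It suffices to treat one block $\mu+\varepsilon N$ of the real Jordan form. Here $N$ is the nilpotent shift on $\R^q$ if $\mu$ is real and on $\mathbb C^q$ otherwise, and $\varepsilon>0$ is as small as we wish. For real $\mu$ take $Y'=\{0\}$.

Otherwise let $m$ be odd and large, and let $\zeta=e^{2\pi i/m}$. For some $j$ we can write $\mu=c_0\zeta^j+c_1\zeta^{j+1}$, with $c_0,c_1\ge0$ and $c_0+c_1\le|\mu|/\cos(\pi/m)<\lambda$. Let $S$ be the cyclic shift on $\R^m$, and let $T=c_0S^j+c_1S^{j+1}$. Then $T$ is invertible, because $-1$ is not an eigenvalue of $S$. Multiplication by $\zeta$ on $\mathbb C$ is a direct summand of $S$. So our block is a direct summand of the invertible map $T\otimes\Id+\varepsilon\Id\otimes N$ on $\R^m\otimes\R^q$, whose norm is at most $c_0+c_1+\varepsilon$.
\end{proof}

\subsection{A contraction}

\begin{proof}[Proof of Theorem \ref{thm:local}]
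\textbf{Step A) Reductions.} Apply Lemma \ref{lem:norm} to $A_s$ and $A_u^{-1}$, and replace $F$ by its product with the corresponding linear map in the added variables. Omitting the added components from a local center manifold of the product gives one for $F$. We may thus assume that $X_u$ and $X_s$ are coordinate spaces with the maximum norm, and that
\[
\theta=\max\{\lambda_s,\ \lambda_s/\lambda_-,\ 1/\lambda_u,\ \lambda_+/\lambda_u\}<1 .
\]
Fix $\ell\in(\theta,1)$, and let $\eta=(1-\ell)/3$, $M=\eta/4$ and $\varrho_0=3+3/\lambda_-$.

Rescale $g$ to $\varepsilon^{-1}g(\varepsilon\,\cdot)$, and compose it with the radial retraction onto the ball of radius $\varrho_0$, which is $2$-Lipschitz. Since $Dg$ is continuous and $Dg(0)=0$, we may then assume that $g$ is defined on $X$, that it is $C^1$ on $\{\norm x<\varrho_0\}$, and that
\[
\Lip g\le L,\qquad\norm g_0\le L,
\]
where $L\le\lambda_-/4$ is as small as we wish.

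\textbf{Step B) The fixed point.} The set
\[
\Gamma=\{h:X_c\to X_h\mid h(0)=0,\ \Lip h\le1,\ \norm h_0\le M\}
\]
is complete in the supremum norm. For $h\in\Gamma$ let $K_0=\iota+h$ and $R_0=A_c+g_c\circ K_0$. As in \cite{BHR}, we define
\[
\Theta(h)=\begin{pmatrix}A_u^{-1}(h_u\circ R_0-g_u\circ K_0)\\(A_sh_s+g_s\circ K_0)\circ R_0^{-1}\end{pmatrix}.
\]
We have $\Lip K_0\le1$, $\Lip R_0\le\lambda_++L$ and $\Lip R_0^{-1}\le(\lambda_--L)^{-1}$. For a second element $\tilde h\in\Gamma$,
\[
\norm{R_0-\tilde R_0}_0\le L\norm{h-\tilde h}_0,\qquad\norm{R_0^{-1}-\tilde R_0^{-1}}_0\le\Lip(R_0^{-1})\norm{R_0-\tilde R_0}_0 .
\]
Hence, with $C$ depending only on $A$,
\begin{gather*}
\Theta(h)(0)=0,\qquad\norm{\Theta(h)}_0\le\theta M+L,\qquad\Lip\Theta(h)\le\theta+CL,\\
\norm{\Theta(h)-\Theta(\tilde h)}_0\le(\theta+CL)\norm{h-\tilde h}_0 .
\end{gather*}
We take $L$ so small that $\theta M+L\le M$ and $\theta+CL\le\ell$, also for the constant $C$ of Step C). Then each coordinate of $\Theta(h)$ lies in $\mathcal H_\ell$. We let $\mathcal S$ act on each coordinate. By Proposition \ref{prop:S}, the map $\mathcal S\circ\Theta$ is a contraction of $\Gamma$. Let $h$ be its fixed point.

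\textbf{Step C) Smoothness.} Let $\Omega=\sup_x\omega(h,x)$, which is at most $1$. Let $\norm x\le2$ and $x'=R_0^{-1}(x)$. Then $K_0(x)$ and $K_0(x')$ have norm less than $\varrho_0$, so $g$ is $C^1$ near these points. By Lemma \ref{lem:omega}, $\omega(g\circ K_0,\cdot)\le2L\Omega$ at $x$ and at $x'$. Consequently $\omega(R_0,x)\le2L\Omega$ and $\omega(R_0^{-1},x)\le8\lambda_-^{-2}L\Omega$. For the two components of $\Theta(h)$ the same lemma gives
\begin{align*}
\omega(\Theta_u(h),x)&\le\lambda_u^{-1}\big(4L+(\lambda_++L)+2L\big)\Omega,\\
\omega(\Theta_s(h),x)&\le\Big(16(\lambda_s+L)\lambda_-^{-2}L+\frac{\lambda_s+2L}{\lambda_--L}\Big)\Omega .
\end{align*}
Both are at most $(\theta+CL)\Omega\le\ell\Omega$. Since $h=\mathcal S\Theta(h)$, Proposition \ref{prop:S} iii) now gives $\Omega\le\ell\Omega$. So $\Omega=0$, and $h$ is $C^1$.

On the ball of radius $1/2$ we have $h=\Theta(h)$, which implies \eqref{graph} near $0$. Differentiating at $0$ gives $Dh_u(0)=A_u^{-1}Dh_u(0)A_c$ and $Dh_s(0)=A_sDh_s(0)A_c^{-1}$. As $\theta<1$, we get $Dh(0)=0$. Now \eqref{reparam} is the required solution.
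\end{proof}

\section{A map without a $C^1$ center manifold}\label{sec:counter}

\subsection{A subspace of $\ell^1$}

The following construction is a variant of that in \cite{Sz}. We give it in full, because we need the estimates below and not just the failure of the approximation property. Let $I_n=\{0,1\}^n$ be the set of binary words of length $n\ge0$, and let $I=\bigcup_nI_n$.

\begin{lemma}\label{lem:Z}
There are a closed subspace $Z\subset\ell^1$ and a biorthogonal system $(e_i,e_i^*)_{i\in I}$ in $Z\times Z^*$ with the following properties, where $Z'\subset Z^*$ is the linear span of the $e_i^*$.
\begin{enumerate}[label=\roman*)]
\item $\norm{\sum_{i\in I_n}t_ie_i}\le C\big(2^{-n}\sum_{i\in I_n}t_i^2\big)^{1/2}$ for all $n$ and all real $t_i$.
\item $\sum_n2^{-n}\sum_{i\in I_n}|e_i^*(x)|\le C\norm x$ for all $x\in Z$.
\item For a bounded bilinear form $T$ on $Z\times Z'$ let $\tau_n(T)=2^{-n}\sum_{i\in I_n}T(e_i,e_i^*)$. Then
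\[
|\tau_{n+1}(T)-\tau_n(T)|\le C\,2^{-n/18}\norm T .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_i$ and $e_i^*$ be the coordinate vectors and functionals of the space of finitely supported functions on $I$. Define
\begin{align*}
f_{i,1}&=e_i^*+e_{i0}^*,&y_{i,1}&=\tfrac13(-2e_i+2e_{i0}-e_{i1}),\\
f_{i,2}&=e_i^*+e_{i1}^*,&y_{i,2}&=\tfrac13(-2e_i-e_{i0}+2e_{i1}),\\
f_{i,3}&=e_i^*-e_{i0}^*-e_{i1}^*,&y_{i,3}&=\tfrac13(-2e_i-e_{i0}-e_{i1}).
\end{align*}
A direct computation shows that $f_{i,p}(y_{i,p})=0$ and that
\begin{equation}\label{trace}
\tau_{n+1}(T)-\tau_n(T)=2^{-n-1}\sum_{p=1}^3\sum_{i\in I_n}T(y_{i,p},f_{i,p}).
\end{equation}

Let $D_{n,p}=\{1\le l\le n\mid l\equiv3n+p\bmod 9\}$. For a function $v$ on $I_n$, define $|v|_{n,p}$ by first taking the root mean square over the digits with position in $D_{n,p}$, and then the mean over the remaining digits. This norm lies between the mean of $|v|$ and the root mean square of $v$. Let $Z$ be the completion for the norm
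\[
\norm x=\sum_{n\ge0}\sum_{p=1}^3\big|(f_{i,p}(x))_{i\in I_n}\big|_{n,p}.
\]
Then $Z$ is a subspace of an $\ell^1$-sum of finite dimensional Euclidean spaces. By Khintchine's inequality it is isomorphic to a subspace of $\ell^1$. An isomorphism only changes the constants, so we may work with the norm above.

Property i) holds because only the levels $n-1$ and $n$ contribute to the norm. Property ii) follows from $3e_i^*=f_{i,1}+f_{i,2}+f_{i,3}$.

For iii), fix $n$ and $p$, and let $d=|D_{n,p}|\ge n/9-1$. Divide $I_n$ into $2^d$ blocks according to the digits in the positions $D_{n,p}$. For a block $B$ and independent symmetric signs $\epsilon_i$, put
\[
y=\sum_{i\in B}\epsilon_iy_{i,p},\qquad\xi=\sum_{i\in B}\epsilon_if_{i,p},\qquad\text{so that}\quad\sum_{i\in B}T(y_{i,p},f_{i,p})=\E\,T(y,\xi).
\]
Each of $2^d$ numbers is at most $2^{d/2}$ times their root mean square. Hence $\norm\xi\le2^{n-d}2^{d/2}$.

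In $\norm y$ only the terms $(n',p')$ with $|n'-n|\le1$ can be nonzero, and the term $(n,p)$ vanishes because $f_{i,p}(y_{i,p})=0$. Consider one of the at most eight other terms. We have $|f_{i',p'}(y)|\le2$, and $f_{i',p'}(y)=0$ unless $i'$ has the digits of $B$ in the positions $D_{n,p}\setminus\{n\}$. There are at least $d-1$ such positions. None of them lies in $D_{n',p'}$, since $3n'+p'\not\equiv3n+p\bmod9$. The term is therefore at most $2\cdot2^{-(d-1)}$, and so $\norm y\le32\cdot2^{-d}$.

The $2^d$ blocks together contribute at most $16\cdot2^{-d/2}\norm T$ to \eqref{trace}, which proves iii).
\end{proof}

\subsection{Random vectors}

Let $\varphi_n\in C_c^\infty(\R^{I_n})$ be a probability density, and let $\theta$ be a random point with this density. We put
\[
v_n=\sum_{i\in I_n}\theta_ie_i,\qquad\sigma_i=-\frac{\partial_i\varphi_n(\theta)}{\varphi_n(\theta)},\qquad v_n^*=2^{-n}\sum_{i\in I_n}\sigma_ie_i^* .
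\]
For functions on $Z$, we write $\partial_i$ for the derivative in the direction $e_i$. If $\psi$ is continuous, $i\in I_n$ and $\delta\neq0$, then differentiating the density gives
\begin{equation}\label{ibp}
\delta\,\partial_i\,\E\,\psi(x+\delta v_n)=\E\big[\sigma_i\,\psi(x+\delta v_n)\big].
\end{equation}
For $\delta=0$ the right-hand side vanishes, because $\E\,\sigma_i=0$.

\begin{lemma}\label{lem:random}
The densities can be chosen such that $\norm{v_n}\le C$, and such that $\E\norm{\sum_nc_nv_n^*}\le C$ for every finite sum with $|c_n|\le1$.
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[0,6]$ and to $0$ on $[9,\infty)$. Take
\[
\varphi_n(\theta)=\kappa_n\,\chi\Big(2^{-n}\sum_{i\in I_n}\theta_i^2\Big)\prod_{i\in I_n}\frac1{\pi\cosh\theta_i}.
\]
The density $1/(\pi\cosh t)$ has second moment $\pi^2/4<3$. By Markov's inequality the normalizing constant satisfies $\kappa_n\le2$. Lemma \ref{lem:Z} i) gives $\norm{v_n}\le C$.

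We have $\sigma_i=\tanh\theta_i-2^{1-n}\theta_i\chi'/\chi$ and $|\theta_i|\le3\cdot2^{n/2}$. So $\max_{i\in I_n}|\sigma_i|\le1+s_n$, where $s_n=6\cdot2^{-n/2}|\chi'/\chi|$ has expectation at most $12\cdot2^{-n/2}\sup_{[0,9]}|\chi'|$. By Lemma \ref{lem:Z} ii), $\norm{\sum c_nv_n^*}\le C(1+\sum s_n)$.
\end{proof}

\subsection{A Cauchy estimate}

We first recall the maximum principle on $\ell^1$, with a standard proof.

\begin{lemma}\label{lem:max}
Let $\Psi$ be a real Lipschitz function on a closed ball $B\subset\ell^1$ centered at $0$, and differentiable in its interior. Then $|\Psi(0)|\le\sup_{\partial B}|\Psi|$.
\end{lemma}

\begin{proof}
Otherwise, possibly after changing the sign of $\Psi$, there is $\varepsilon>0$ such that $f=\Psi+2\varepsilon\norm\cdot$ satisfies $f(0)>\sup_{\partial B}f$. Ekeland's principle \cite{Ekeland} gives $\delta\in B$ with $f(\delta)\ge f(0)$ and $f\le f(\delta)+\varepsilon\norm{\cdot-\delta}$ on $B$. The point $\delta$ is interior. Let $u_n$ be the $n$-th unit vector, and add the inequalities at $\delta\pm su_n$ for small $s>0$:
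\[
\Psi(\delta+su_n)+\Psi(\delta-su_n)-2\Psi(\delta)+4\varepsilon(s-|\delta_n|)\le2\varepsilon s .
\]
The first three terms add up to $o(s)$, uniformly in $n$. Letting $n\to\infty$ and then $s\to0$ gives a contradiction.
\end{proof}

Fix $k\ge1$ and let $Y_k=\mathcal L^k(Z',\R)$. Constants may now depend on $k$. Let $(v_{l,n},v_{l,n}^*)$, for $1\le l\le k$ and $n\in\N$, be independent copies of $(v_n,v_n^*)$. For $\delta\in\ell^1$ put
\[
V(\delta)=\sum_{l=1}^k\sum_{n\in\N}\delta_nv_{l,n},\qquad\text{so that}\quad\norm{V(\delta)}\le C_0\norm\delta .
\]
Let $W=V\big((n^{-2})_{n\in\N}\big)$.

Let $G$ be a Lipschitz map from the ball $\{\norm x<\varrho\}$ in $Z$ to $Y_k$, and let $\varrho_1=\varrho/(4C_0)$. For $0<t\le\varrho_1$ and $\norm x<\varrho/2$ we define
\[
G_t(x)=\E\,G(x+tW).
\]
Being a convolution with the densities $\varphi_n$, this map has bounded continuous derivatives of all orders in the directions $e_i$. For $\mathbf n=(n_1,\dots,n_k)\in\N^k$ let
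\[
\Delta_{\mathbf n}G_t(x)=2^{-n_1-\dots-n_k}\sum_{i_1\in I_{n_1}}\cdots\sum_{i_k\in I_{n_k}}\partial_{i_1}\cdots\partial_{i_k}G_t(x)(e_{i_1}^*,\dots,e_{i_k}^*).
\]
We abbreviate $\Delta_N=\Delta_{(N,\dots,N)}$. Applying \eqref{ibp} to $v_{1,n_1},\dots,v_{k,n_k}$ gives
\begin{equation}\label{Delta}
\Delta_{\mathbf n}G_t(x)=\Big(\prod_{l=1}^k\frac{n_l^2}t\Big)\,\E\big[G(x+tW)(v_{1,n_1}^*,\dots,v_{k,n_k}^*)\big].
\end{equation}
This formula alone gives a bound of order $t^{-k}$. Differentiability removes the dependence on $t$.

\begin{proposition}\label{prop:cauchy}
If $G$ is Lipschitz and differentiable on the ball of radius $\varrho$, then for all $0<t\le\varrho_1$
\[
\limsup_{N\to\infty}|\Delta_NG_t(0)|\le C\varrho^{-k}\norm G_0,
\]
where $C$ depends only on $k$.
\end{proposition}

\begin{proof}
We fix $t$.

\textbf{Step A) All high levels give nearly the same value.} Fix $l$. Use \eqref{ibp} for all derivatives except $\partial_{i_l}$, and let that one fall on $G$. This gives $\Delta_{\mathbf n}G_t(x)=\tau_{n_l}(T)$, where
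\[
T(y,\xi)=\Big(\prod_{j\ne l}\frac{n_j^2}t\Big)\,\E\big[\big(DG(x+tW)y\big)(v_{1,n_1}^*,\dots,\xi,\dots,v_{k,n_k}^*)\big]
\]
with $\xi$ in position $l$. The form $T$ does not depend on $n_l$, and its norm is at most $C\Lip(G)\prod_{j\ne l}(n_j^2/t)$.

By Lemma \ref{lem:Z} iii), lowering a largest entry of $\mathbf n$ from $m+1$ to $m$ changes $\Delta_{\mathbf n}G_t(x)$ by at most $C\Lip(G)t^{1-k}(m+1)^{2k}2^{-m/18}$. If $\min_ln_l\ge N$, we can reach $(N,\dots,N)$ by such steps, using each $m\ge N$ at most $k$ times. The bounds are summable in $m$. Hence there are $\varepsilon_N\to0$, depending on $t$ and $G$, such that
\begin{equation}\label{close}
\norm{\Delta_{\mathbf n}G_t-\Delta_NG_t}_0\le\varepsilon_N\qquad\text{whenever }\min_ln_l\ge N.
\end{equation}

\textbf{Step B) A bound on a sphere.} Let $B$ be the closed ball of radius $\varrho_1$ in the space of $\delta\in\ell^1$ with $\delta_n=0$ for $n<N$. For $\delta\in B$ put
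\[
\Psi(\delta)=\E\,\Delta_NG_t(V(\delta)).
\]
We now apply \eqref{ibp} to the summands of $V(\delta)$, and find
\[
\delta_{n_1}\cdots\delta_{n_k}\,\E\,\Delta_{\mathbf n}G_t(V(\delta))=\E\big[G_t(V(\delta))(v_{1,n_1}^*,\dots,v_{k,n_k}^*)\big].
\]
Multiply by $\prod_l\operatorname{sgn}\delta_{n_l}$ and sum over $\mathbf n\in\{N,\dots,N'\}^k$. The $l$-th argument on the right becomes $\sum_n\operatorname{sgn}(\delta_n)v_{l,n}^*$. These $k$ functionals are independent, so by Lemma \ref{lem:random} the right-hand side is at most $C\norm G_0$ in absolute value. We let $N'\to\infty$ and use \eqref{close} on the left. This gives
\begin{equation}\label{sphere}
|\Psi(\delta)|\le C\varrho_1^{-k}\norm G_0+\varepsilon_N\qquad\text{for }\delta\in\partial B.
\end{equation}

\textbf{Step C) The maximum principle.} By \eqref{Delta}, with $W$ taken independent of $V$, we have $\Psi=\E\,\psi$ for a random function $\psi$ on $B$ that is differentiable and satisfies $\E\Lip\psi<\infty$. At an interior point $\delta$, the quantity
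\[
\sup_{0<\norm{\delta'}\le s}\frac{|\psi(\delta+\delta')-\psi(\delta)-D\psi(\delta)\delta'|}{\norm{\delta'}}
\]
is measurable because $\ell^1$ is separable. It is at most $2\Lip\psi$, and it tends to $0$ with $s$. By dominated convergence, the Lipschitz function $\Psi$ is differentiable. Lemma \ref{lem:max} now shows that \eqref{sphere} also holds for $\Psi(0)=\Delta_NG_t(0)$. Let $N\to\infty$.
\end{proof}

\begin{remark}\label{blid}
No bounded differentiable map $H:Z\to Z$ with bounded derivative equals the identity near $0$. Indeed, take $k=1$ and $G(x)(\xi)=\xi(H(x))$. Then $\Delta_NG_t(0)=1$ for small $t$, while $\varrho$ can be arbitrarily large.
\end{remark}

\subsection{A resonant equation}

Define $Q:Z\to Y_k$ by $Q(x)(\xi_1,\dots,\xi_k)=\xi_1(x)\cdots\xi_k(x)$.

\begin{proposition}\label{prop:res}
Let $\rho>1$ and $c\ne0$. No map $G$ into $Y_k$ that is Lipschitz and differentiable on a neighborhood of $0\in Z$ satisfies
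\begin{equation}\label{res}
G(\rho x)=\rho^kG(x)+c\,Q(x)\qquad\text{for all $x$ near }0.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{res} gives $G_{\rho t}(\rho x)=\rho^kG_t(x)+c\,Q_t(x)$ for all small $x$ and $t$. Applying $\Delta_N$ at $x=0$, we obtain
\[
\Delta_NG_{\rho t}(0)-\Delta_NG_t(0)=c\rho^{-k}q_N,\qquad q_N=2^{-kN}\sum_{i_1,\dots,i_k\in I_N}\ \sum_\pi\prod_{l=1}^ke_{i_l}^*(e_{i_{\pi(l)}}),
\]
where $\pi$ runs over the permutations of $\{1,\dots,k\}$. All terms of $q_N$ are nonnegative and the identity permutation contributes $1$, so $q_N\ge1$. For a fixed small $t$ and all $j$ and $N$, we therefore have
\[
|\Delta_NG_t(0)-\Delta_NG_{\rho^{-j}t}(0)|\ge j\,|c|\,\rho^{-k}.
\]
By Proposition \ref{prop:cauchy}, the upper limit of the left-hand side as $N\to\infty$ is bounded independently of $j$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

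Consider the $\ell^1$ space over the nonempty finite words in the alphabet $\N$. Concatenation of words makes it a Banach algebra, and the words of length one span a copy of $\ell^1\supset Z$. Let $\mathcal B$ be the closed subalgebra generated by $Z$.

Given $\xi_1,\dots,\xi_k\in Z'$, extend them to elements of $\ell^\infty$ with the same norms. For $w\in\mathcal B$ put
\[
[\xi_1,\dots,\xi_k](w)=\sum_{j_1,\dots,j_k}w(j_1\dots j_k)\,\xi_1(j_1)\cdots\xi_k(j_k).
\]
This functional has norm at most $\prod_l\norm{\xi_l}$. On a product $x_1\cdots x_j$ of elements of $Z$ it equals $\prod_l\xi_l(x_l)$ if $j=k$, and $0$ otherwise. So it does not depend on the extensions, and it is $k$-linear in the $\xi_l$. We obtain a bounded linear map $\Pi_k:\mathcal B\to Y_k$ such that, for $x\in Z$, $\Pi_k(x^k)=Q(x)$ and $\Pi_k(x^j)=0$ if $j\ne k$.

For $\rho>1$, Koenigs' linearization theorem gives a power series $P(z)=\sum_{j\ge1}p_jz^j$ with $p_1=1$ and positive radius of convergence, such that
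\[
P(\rho z)=\rho P(z)+P(z)^2 .
\]
The recursion $(\rho^j-\rho)p_j=\sum_{i=1}^{j-1}p_ip_{j-i}$ shows that all $p_j$ are positive. The series defines an analytic map from a neighborhood of $0\in Z$ to $\mathcal B$, which satisfies the same identity.

\begin{proof}[Proof of A)]
Let $X_c=\R\oplus\mathcal B$ and $X_u=\mathcal B$, so that $X$ is isomorphic to a closed subspace of $\ell^1$. Define
\[
F(\mu,w,y)=\big(\mu,\ w+\mu w+w^2,\ 2y+w^2\big).
\]
Suppose that $h$ is a local center manifold that is Lipschitz and differentiable near $0$. Then on some open neighborhood $U$ of $0$ it has these properties and satisfies
\[
h\big(\mu,(1+\mu)w+w^2\big)=2h(\mu,w)+w^2 .
\]
Choose $k\ge2$ so large that $(\mu,0)\in U$ for $\mu=2^{1/k}-1$, and let $\rho=2^{1/k}$. The map $G(x)=\Pi_kh(\mu,P(x))$ is Lipschitz and differentiable near $0\in Z$, and
\[
G(\rho x)=2G(x)+\Pi_k\big(P(x)^2\big)=\rho^kG(x)+(2-\rho)p_k\,Q(x).
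\]
This contradicts Proposition \ref{prop:res}. The claim about \eqref{conj} follows from \eqref{reparam}.
\end{proof}

\begin{proof}[Proof of B)]
Let $\mathcal D\subset\mathcal B^*$ be the closed span of all functionals $[\xi_1,\dots,\xi_k]$, $k\ge1$. It is separable. Let $X_c=\R\oplus\mathcal B\oplus\mathcal D$ and $X_u=\R$, and define
\[
F(\mu,w,\zeta,y)=\big(\mu,\ w+\mu w+w^2,\ \zeta,\ 2y+\zeta(w)\big).
\]
Suppose that $h$ is a $C^2$ local center manifold. Choose $k$, $\mu$ and $\rho$ as before, and let
\[
G(x)(\xi_1,\dots,\xi_k)=D_\zeta h(\mu,P(x),0)\,[\xi_1,\dots,\xi_k].
\]
Then $G$ is $C^1$, and hence Lipschitz near $0$. Differentiating the invariance equation with respect to $\zeta$ gives \eqref{res} with $c=p_k$. This again contradicts Proposition \ref{prop:res}.
\end{proof}

\section{A global $C^n$ center manifold}\label{sec:global}

\subsection{Proof of Theorem \ref{thm:global}}

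\begin{proof}
\textbf{Step A) Weights.} Write $L=L_g$. By \eqref{gap} we can choose $\gamma>\lambda_++L$ and $0<\beta<\lambda_--L$ such that $\gamma^m<\lambda_u-L$ and $\beta^m>\lambda_s+L$ for $1\le m\le n$. Let $w_j=\gamma^j$ for $j\ge0$ and $w_j=\beta^j$ for $j\le0$. For sequences $f=(f_j)_{j\in\mathbb Z}$ in $X$ we use the norm $\norm f_w=\sup_j\norm{f_j}/w_j$. Define the components of $\mathcal Gf$ by
\begin{gather*}
(\mathcal Gf)^s_j=\sum_{i<j}A_s^{j-1-i}f_i^s,\qquad(\mathcal Gf)^u_j=-\sum_{i\ge j}A_u^{j-1-i}f_i^u,\\
(\mathcal Gf)^c_j=\sum_{0\le i<j}A_c^{j-1-i}f_i^c-\sum_{j\le i<0}A_c^{j-1-i}f_i^c .
\end{gather*}
If $\norm f_w\le1$, these four sums are bounded, respectively, by
\begin{equation}\label{green}
\frac{w_j}{\beta-\lambda_s},\qquad\frac{w_j}{\lambda_u-\gamma},\qquad\frac{\gamma^j-\lambda_+^j}{\gamma-\lambda_+}\ \ (j\ge0),\qquad\frac{\beta^j-\lambda_-^j}{\lambda_--\beta}\ \ (j\le0).
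\end{equation}
Let $q$ be $L$ divided by the smallest of the four denominators. Then $L\norm{\mathcal G}\le q<1$.

For $1\le m\le n$, the weight $w_j^{(m)}=\max\{w_j,w_j^m\}$ has the same form as $w_j$, with rates $\max\{\gamma,\gamma^m\}$ and $\min\{\beta,\beta^m\}$. So $L\norm{\mathcal G}<1$ for this weight too. Note that $w^{(m)}\le w^{(m+1)}$ and $w^{(l)}w^{(m)}\le w^{(l+m)}$.

\textbf{Step B) Orbits.} Let $(S\xi)_j=A_c^j\xi$ for $\xi\in X_c$. A sequence $x$ with $\norm x_w<\infty$ is an orbit of $F$ with $x_0^c=\xi$ if and only if
\begin{equation}\label{orbit}
x=S\xi+\mathcal G\big((g(x_j))_j\big).
\end{equation}
By the contraction principle there is exactly one such sequence $x(\xi)$. Write $x_0(\xi)=\xi+h(\xi)$. A shifted orbit again has finite norm. By uniqueness, \eqref{graph} holds on $X_c$, and $R_0=x_1^c$ is bijective with inverse $x_{-1}^c$. We have $h(0)=0$. The map $h$ is bounded, because $g$ is bounded and $\lambda_s<1<\lambda_u$.

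Let $d=\norm{x(\xi)-x(\xi')}_w$. By \eqref{green}, the center component of $x_j(\xi)-x_j(\xi')$ has norm at most $\lambda_\pm^j\norm{\xi-\xi'}+(w_j-\lambda_\pm^j)qd$ for $\pm j\ge0$. The other components have norm at most $w_jqd$. So $d\le\max\{\norm{\xi-\xi'},qd\}$, that is, $d\le\norm{\xi-\xi'}$. Using \eqref{green} once more,
\[
\Lip(\iota+h)\le1,\qquad\Lip h_u\le\frac L{\lambda_u-\gamma},\qquad\Lip h_s\le\frac L{\beta-\lambda_s}.
\]
By uniqueness, $h$ does not change as $\gamma\downarrow\lambda_++L$ and $\beta\uparrow\lambda_--L$, so these bounds hold in the limit.

\textbf{Step C) Smoothness.} We show by induction on $m\le n$ that every $x_j$ is $C^m$, with $\norm{D^mx_j}_0\le Cw_j^{(m)}$.

Let $\mathcal W_m$ be the Banach space of sequences of continuous maps $Y_j:X_c\times X_c\to\mathcal L^m(X_c,X)$ with $\sup_j\norm{Y_j}_0/w_j^{(m)}<\infty$. The series defining $\mathcal G$ converge uniformly, so $\mathcal G$ acts on $\mathcal W_m$. If $B_j(\xi,\xi')$ are operators on $X$ that depend continuously on $(\xi,\xi')$ and have norm at most $L$, then $\Id-\mathcal GB$ is invertible. This holds on $\mathcal W_m$, and also on weighted sequences at each fixed $(\xi,\xi')$.

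For $m=1$, let $B_j(\xi,\xi')$ be the mean of $Dg$ over the segment from $x_j(\xi)$ to $x_j(\xi')$. By \eqref{orbit},
\[
x(\xi')-x(\xi)=Y(\xi,\xi')(\xi'-\xi),\qquad Y=(\Id-\mathcal GB)^{-1}S\in\mathcal W_1 .
\]
Hence $x_j$ is $C^1$, with $Dx_j(\xi)=Y_j(\xi,\xi)$. In particular $Dx(0)=S$, so $Dh(0)=0$.

Suppose that the claim holds up to order $m<n$, and let $y=D^mx$. We may differentiate \eqref{orbit} termwise $m$ times, which gives $y=D^mS+\mathcal G(By+f)$. Here $D^mS$ is constant and $B_j(\xi)=Dg(x_j(\xi))$. By Fa\`a di Bruno's formula, $f_j$ is a sum of terms
\[
D^ig(x_j)(D^{m_1}x_j,\dots,D^{m_i}x_j),\qquad i\ge2,\quad m_1+\dots+m_i=m .
\]
So $B_j$ and $f_j$ are $C^1$, with $\norm{DB_j}_0\le Cw_j$ and $\norm{Df_j}_0\le Cw_j^{(m+1)}$. Integrating these derivatives from $\xi$ to $\xi'$, we find $H\in\mathcal W_{m+1}$ with
\[
\big(B(\xi')-B(\xi)\big)y(\xi)+f(\xi')-f(\xi)=H(\xi,\xi')(\xi'-\xi).
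\]
Subtracting the equations for $y(\xi')$ and $y(\xi)$ now gives
\[
y(\xi')-y(\xi)=Y(\xi,\xi')(\xi'-\xi),\qquad Y=\big(\Id-\mathcal GB(\xi')\big)^{-1}\mathcal GH\in\mathcal W_{m+1}.
\]
This proves the claim for $m+1$.

\textbf{Step D) The parameterization.} Since $L_c<1$, the map $\Phi=\Id+k_c$ is a global $C^n$ diffeomorphism, and the derivatives of $\Phi^{\pm1}$ of order $1,\dots,n$ are bounded. Define $K$ and $R$ by \eqref{reparam}. By Step C), the same derivatives of $K$ and $R^{\pm1}$ are bounded. The estimates for $k_h=h\circ\Phi$ follow from Step B). Finally, we have
\[
r=A_ck_c+g_c\circ K-k_c\circ R,\qquad R^{-1}-A_c^{-1}=-A_c^{-1}r\circ R^{-1}.
\]
So both maps are bounded, and $\norm{Dr}_0\le\lambda_+L_c+L(1+L_c)+L_c(\lambda_++\norm{Dr}_0)$. This is the stated estimate for $Dr$.
\end{proof}

\subsection{Optimality of the constants}\label{sec:sharp}

If the spectrum of $A_c$ meets the unit circle, then $\lambda_-\le1\le\lambda_+$. In this range Theorem \ref{thm:global} already fails at the boundary of \eqref{gap}.

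\begin{proposition}
Let $n\ge1$ and $0<\lambda_-\le1\le\lambda_+$, and let $0<\lambda_s<\lambda_-^n$ and $\lambda_+^n<\lambda_u$. Let $L$ be the supremum of the numbers $L_g$ that satisfy \eqref{gap}. Let $A_c=\operatorname{diag}(1,\lambda_+,\lambda_-)$, $A_u=\lambda_u$ and $A_s=\lambda_s$. Then there is $g\in C_b^\infty(\R^5,\R^5)$, vanishing near $0$ and with $\norm{Dg}_0\le L$, such that \eqref{conj} with $k_c=0$ has no global solution with $k_h$ bounded and $C^n$.
\end{proposition}

\begin{proof}
We have $0<L<\lambda_-$, and $(\lambda\pm L)^n=\nu\mp L$ holds in at least one of two cases: with the upper signs and $(\lambda,\nu)=(\lambda_+,\lambda_u)$, or with the lower signs and $(\lambda,\nu)=(\lambda_-,\lambda_s)$. Put $\rho=\lambda\pm L$. Let $z$, $x$ and $y$ be the coordinates that belong to the diagonal entries $1$, $\lambda$ and $\nu$, and let $z'=z-100$.

Let $\psi:\R^3\to\R$ be the convolution of $\operatorname{sgn}(t_1)\min\{|t_1|,(1-\norm t_\infty)_+\}$ with a product of smooth even densities that are nonincreasing in $|t_i|$ and supported in $[-\frac14,\frac14]$. Then $\psi$ is $1$-Lipschitz and lies between $0$ and $t_1$. It equals $t_1$ if $\norm t_\infty\le\frac14$, and it vanishes if $\norm t_\infty\ge2$. Let $\chi\ge0$ be a smooth $L$-Lipschitz function on $\R^2$, supported within distance $1$ of $(4,0)$ and positive at that point. We give $g$ the two nonzero components
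\[
g_x=\pm40L\,\psi(x/40,z'/40,0),\qquad g_y=\mp L\,\psi(y,x,z')+\chi(x,z').
\]
The two terms of $g_y$ have disjoint supports, so $\norm{Dg}_0\le L$.

Suppose that a solution exists. The line in $X_c$ on which $z'=0$ and the third center coordinate vanishes is invariant under $R$. On it, $R$ is an increasing diffeomorphism $f$ with $f(x)=\rho x$ for $|x|\le10$. The $y$-component of $K$ on this line satisfies
\[
y(f(x))=c(x)\,y(x)+\chi(x,0),
\]
where $c(x)$ lies between $\nu$ and $\rho^n$. In the first case $c\ge\rho^n>1$, and in the second $0<c\le\rho^n<1$.

Since $y$ is bounded, we can iterate this identity forwards in the first case and backwards in the second. This expresses $y(x)$ as a series in the values of $\chi(\cdot,0)$ along the forward, respectively backward, orbit of $x$, with nonzero coefficients of one sign. So $y(x)=0$ for $x\le0$, while $y(x_j)\ne0$ at the points $x_j=4\rho^{\mp j}$, $j\ge1$, which tend to $0$.

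Near $0$ we have $y(\rho x)=\rho^ny(x)$. Hence $y(x_j)/x_j^n$ is a nonzero constant for large $j$. But a $C^n$ function that vanishes for $x\le0$ is $o(x^n)$ at $0$.
\end{proof}

\begin{remark}
The condition $L_c<1$ is optimal as well. Let $X_c=\R$ and $A_c=1$, and let $g=(g_c,0,0)$ depend only on the center variable. Choose $k_c$ with $\norm{Dk_c}_0=1$ such that $\Phi=\Id+k_c$ has exactly one critical point $x_0$. The center component of \eqref{conj} reads $\Phi\circ R=(\Id+g_c)\circ\Phi$. If $R$ is a diffeomorphism, differentiating at $x_0$ shows that $R(x_0)=x_0$, and hence $g_c(\Phi(x_0))=0$. This fails for suitable $g_c$ of arbitrarily small norm.
\end{remark}

\end{document}
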